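# Spectral sets with at most five points tile: a proof by isosceles triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolountzakis and Matolcsi proved that a spectral set with at most five points tiles, in every finite abelian group and in $\mathbb Z^d$, and that the same holds for unions of at most five lattice cubes in $\mathbb R^d$. Their proof rests on Haagerup's classification of $5\times5$ complex Hadamard matrices. We give a short proof from first principles. The quotient of two columns of such a matrix consists of five points on the circle that span only isosceles triangles, and this leads quickly to a regular pentagon. We also simplify their counterexample in dimension three: the 36 points $\pm e_i\pm 8e_j$ form a spectral set that does not tile.

## 1. Introduction

Let $\mathbb T$ be the unit circle and write $e(t)=e^{2\pi i t}$. A finite nonempty subset $A$ of an abelian group $G$ is *spectral* if some $|A|$ characters $G\to\mathbb T$ are pairwise orthogonal on $A$. These characters form a *spectrum*. The set $A$ *tiles* $G$ if $G$ is a disjoint union of translates $A+t$, $t\in T$; we then write $A\oplus T=G$.

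A set $\Omega\subset\mathbb R^d$ is spectral if $L^2(\Omega)$ has an orthogonal basis of exponentials $e(\lambda\cdot x)$. Tilings of $\mathbb R^d$ are understood up to null sets. Put $Q=[0,1)^d$.

Fuglede [3] conjectured that the spectral sets in $\mathbb R^d$ are exactly the tiles. Our main subject is the following result of Kolountzakis and Matolcsi [6, Theorems 2.1, 2.3 and 2.4].

**Theorem A.**

1. *Let $G$ be an abelian group, for example a finite one or $\mathbb Z^d$. Every spectral set $A\subset G$ with $|A|\le5$ tiles $G$.*
2. *If $A\subset\mathbb Z^d$, $|A|\le5$, and $A+Q$ is spectral, then $A+Q$ tiles $\mathbb R^d$.*

The same paper shows that the implication fails for six points in $\mathbb Z_8^3$, and deduces that Fuglede's conjecture fails in $\mathbb Z^3$ and $\mathbb R^3$. We prove this in an explicit form.

**Theorem B.** *Let $O=\{\pm e_1,\pm e_2,\pm e_3\}$ and $S=O+8O=\{a+8b:a,b\in O\}$. Each of the following is spectral and does not tile:*

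1. *the six-point set $O$ in $\mathbb Z_8^3$;*
2. *the 36-point set $S$ in $\mathbb Z^3$;*
3. *the union of 36 unit cubes $S+Q$ in $\mathbb R^3$.*

### Previous proofs

The proof of Theorem A in [6] quotes the classification of complex Hadamard matrices of order at most five. It treats finite groups by embedding them in $\mathbb Z_N^d$, reaches $\mathbb Z^d$ by proving that a rational spectrum exists, and reaches $\mathbb R^d$ by citing [7, Theorem 4.2].

The difficulty lies in Haagerup's theorem [4] that the Fourier matrix is the only Hadamard matrix of order five, up to equivalence. Haagerup first finds a polynomial relation satisfied by every normalized $3\times3$ submatrix. He then applies it repeatedly across the matrix, in a case analysis that forces the entries to be fifth roots of unity. See [1, Proposition 5.14 and Theorem 5.15] and [10, §2.1] for accounts. I know of no earlier proof of Theorem A that avoids this analysis.

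The counterexample in [6] starts from a numerical $6\times6$ Hadamard matrix and a factorization of its exponent matrix modulo 8. It is lifted to $\mathbb Z^3$ by the asymptotic counting argument of Tao [11] and Matolcsi [8], giving $6n^3$ points for sufficiently large $n$. Zhang [13] has recently found a counterexample in dimension two, which we do not reprove. It uses the same lifting and consists of 564,540 unit squares.

### What is new

For Theorem A, the new step is to read Haagerup's $3\times3$ relation as saying that certain triangles are isosceles. One pigeonhole argument and a comparison of four arcs then replace the case analysis. The relation itself is Haagerup's, and we prove it in full. We also pull the tilings back directly from $\mathbb T$ or $\mathbb T^2$. This treats all abelian groups at once, with no embedding or rationality step.

For Theorem B, the octahedron $O$ reduces the matrix computation to five sums of three cosines. A single congruence modulo 3 replaces the asymptotic argument, and gives an example with only 36 cubes.

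None of the cited results is used without proof.

## 2. The pentagon

A *Hadamard matrix* is a square matrix with entries in $\mathbb T$ and pairwise orthogonal rows, or equivalently pairwise orthogonal columns. This property is preserved by transposition, by permuting rows or columns, and by *rescaling*, that is, multiplying rows or columns by elements of $\mathbb T$. We write $\langle r,r'\rangle=\sum_j r_j\overline{r'_j}$.

Two distinct circles meet in at most two points, so:

> **(∗)** Two elements of $\mathbb T$ with a given nonzero sum are determined up to order.

**Lemma 1.** *Let $B$ be a $3\times3$ submatrix of a $5\times5$ Hadamard matrix $H$. The rows of $B$ can be numbered so that $|\langle r_1,r_2\rangle|=|\langle r_1,r_3\rangle|$.*

*Proof.* Up to statement (1) below, we follow Haagerup's idea. For a matrix $M$ with three rows $r_1,r_2,r_3$ and entries in $\mathbb T$, put
$$\tau(M)=\langle r_1,r_2\rangle\langle r_2,r_3\rangle\langle r_3,r_1\rangle .$$
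Rescaling changes neither $\tau(M)$ nor the moduli of its factors. If $M$ has two columns, then $\tau(M)$ is real, because each row can be rescaled to the form $(w,\bar w)$.

The inner product of two distinct rows of $B$ is minus the inner product of the same rows on the other two columns of $H$. Hence $\tau(B)$ is real. Applying this to $H^T$ shows that $\tau(B^T)$ is real too.

Rescale so that
$$B=\begin{pmatrix}1&1&1\\1&a&x\\1&y&b\end{pmatrix},$$
and put $\Delta(u,v,w)=\bar uv+\bar vw+\bar wu$. Multiplying out,
$$\tau(B)=(1+\bar a+\bar x)(1+a\bar y+x\bar b)(1+y+b)=R+\Delta(x,y,ab)+\Delta(a,b,xy),$$
where
$$R=3+2\operatorname{Re}\,(a+b+x+y+a\bar x+a\bar y+b\bar x+b\bar y+ab\bar x\bar y)$$
is real. Transposition exchanges $x$ and $y$, so it conjugates the first $\Delta$ and fixes the second. Therefore both are real.

Now $\operatorname{Im}\Delta(u,v,w)$ is twice the signed area of the triangle $u,v,w$, and three distinct points of a circle are never collinear. So
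$$\text{two of }x,\ y,\ ab\text{ are equal, and two of }a,\ b,\ xy\text{ are equal.}\tag{1}$$

These two triples are the products $\prod_i B_{i,\pi(i)}$ over the even and the odd permutations $\pi$, respectively. In each triple, mark one product so that the other two are equal. An even and an odd permutation of three letters differ by a transposition, so the two marked products share a position of $B$.

Permute rows and columns to move that position to the top left. This preserves or exchanges the two triples. Then rescale to the displayed form again, which multiplies all six products by the same number. In the new notation the marked products are $ab$ and $xy$. Hence $x=y$ and $a=b$, and so $\langle r_1,r_2\rangle=\langle r_1,r_3\rangle$. ∎

**Proposition 2.** *In a $5\times5$ Hadamard matrix, the entrywise quotient of two different columns consists of the five vertices of a regular pentagon.*

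*Proof.* Rescale the rows so that the two columns are $(1,1,1,1,1)$ and $z=(z_1,\dots,z_5)$. Then $\sum z_i=0$.

*Step 1: any three distinct values of $z$ form an isosceles triangle.* On the other three columns, rows $i\ne j$ have inner product $-(1+z_i\bar z_j)$. Its squared modulus is $4-|z_i-z_j|^2$. So the claim follows from Lemma 1.

*Step 2: $z$ takes at least four values.* Two orthogonal columns cannot be proportional on three rows, since two unit terms cannot cancel a sum of modulus 3. In particular, no value of $z$ occurs three times.

Suppose that $z$ takes at most three values. Reorder the rows and rescale the columns so that every column starts with 1 and
$$z=(1,u,u,w,w),\qquad 1,u,w\text{ distinct}.$$
Let $(1,v_2,v_3,v_4,v_5)$ be any of the other three columns, and put $s=v_2+v_3$ and $t=v_4+v_5$. Orthogonality gives $1+s+t=0$ and $1+\bar us+\bar wt=0$, whence
$$s=\frac{1-\bar w}{\bar w-\bar u}\ne0 .$$
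By (∗), there are at most two possibilities for $(v_2,v_3)$. So two of the three columns agree on the first three rows, a contradiction.

*Step 3: comparing arcs.* Four distinct values of $z$ cut the circle into arcs of lengths $\alpha,\beta,\gamma,\delta$ in cyclic order, where we take $\delta$ largest. An inscribed triangle is isosceles exactly when two of its three arcs are equal. By Step 1:

- the triangle with arcs $\alpha,\ \beta,\ \gamma+\delta$ gives $\alpha=\beta$;
- the triangle with arcs $\beta,\ \gamma,\ \delta+\alpha$ gives $\beta=\gamma$;
- the triangle with arcs $\alpha+\beta,\ \gamma,\ \delta$ then gives $\delta=\alpha$ or $\delta=2\alpha$.

If $\delta=\alpha$, the four values form a square and sum to zero. The fifth entry of $z$ would then be $0$, which is impossible. So $\delta=2\alpha$, and the four values are vertices of a regular pentagon. Since $\sum z_i=0$, the fifth entry is the fifth vertex. ∎

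## 3. Proof of Theorem A

### Abelian groups

We use the standard fact that tilings pull back (compare [9] and [8, Proposition 2.3]). If a homomorphism $\varphi:G\to K$ is injective on $A$ and $\varphi(A)\oplus U=K$, then
$$A\oplus\varphi^{-1}(U)=G.$$
Indeed, for each $g\in G$, exactly one $a\in A$ satisfies $\varphi(g-a)\in U$. The map $\varphi$ need not be surjective.

Let $k=|A|$. The case $k=1$ is trivial. Dividing the spectrum by one of its members, we may assume that it contains the trivial character. Each of its other members then sums to zero on $A$.

**The cases $k=2,3,5$.** Any nontrivial member $\chi$ of the spectrum maps $A$ bijectively onto the vertices of a regular $k$-gon. For $k=2,3$, this holds for any $k$ unit vectors with sum zero. For $k=5$, apply Proposition 2 to the matrix whose columns are the members of the spectrum restricted to $A$.

The vertices of a regular $k$-gon tile $\mathbb T$, with $U$ a half-open arc of length $2\pi/k$. Pull this tiling back by $\chi$.

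**The case $k=4$.** Four unit vectors with sum zero split into two opposite pairs: either $z_1+z_2=0$, or (∗) applies to $z_1+z_2=(-z_3)+(-z_4)$. For each of the three nontrivial characters, choose such a pairing of $A$.

The functions that change sign under a fixed pairing form a two-dimensional space. So two of the three characters, say $\chi$ and $\psi$, have different pairings. Number the points of $A$ so that these are $12|34$ and $13|24$, and translate the first point to $0$. On $A$ we then have
$$\chi=(1,-1,u,-u),\qquad \psi=(1,v,-1,-v),\qquad 0=\langle\chi,\psi\rangle=(1-u)(1-\bar v).$$

By symmetry we may assume $v=1$. Then $(\psi,\chi)$ maps $A$ bijectively onto $\{(1,\pm1),(-1,\pm u)\}$. This set tiles $\mathbb T^2$ with $U=I\times I$, where $I$ is a half-open semicircle: the first two points account for $I\times\mathbb T$, and the last two for $(-I)\times\mathbb T$. Pull this tiling back by $(\psi,\chi)$. This proves part 1.

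### Unions of cubes

By part 1, it suffices to show that $A$ is spectral in $\mathbb Z^d$. This is one direction of [7, Theorem 4.2], and here is a short proof.

Let $k=|A|$, let $\Lambda$ be a spectrum of $\Omega=A+Q$, and put
$$F(\xi)=\int_\Omega e(\xi\cdot x)\,dx=\Big(\sum_{a\in A}e(\xi\cdot a)\Big)\int_Q e(\xi\cdot x)\,dx .$$
Parseval's identity gives $\sum_{\lambda\in\Lambda}|F(\xi-\lambda)|^2=k^2$ for every $\xi$. Integrating over $\xi\in Q$,
$$k^2=\int_{\mathbb R^d}|F(\eta)|^2\,\#\big(\Lambda\cap(Q-\eta)\big)\,d\eta .$$
Since $\int|F|^2=k$, some translate of $Q$ contains at least $k$ points of $\Lambda$.

The nonzero differences of these points are zeros of $F$. They lie in $(-1,1)^d$, where $\int_Qe(\xi\cdot x)\,dx\neq0$. So these points define $k$ characters of $\mathbb Z^d$ that are pairwise orthogonal on $A$. ∎

### Remark: Haagerup's classification follows

We did not need the classification, but Proposition 2 gives it in a few lines. Rescale a $5\times5$ Hadamard matrix so that its first row and column consist of ones. By Proposition 2, we can index the rows by $t\in\mathbb F_5$ so that the second column is $e(t/5)$. Each later column is then $e(f(t)/5)$, where $f(0)=0$ and both $f(t)$ and $f(t)-t$ permute $\mathbb F_5$.

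Summing over $\mathbb F_5$ gives $\sum f=0$ and $\sum f^2=\sum(f-t)^2=\sum t^2=0$. Hence also $\sum tf=0$. Write $f$ as a polynomial of degree at most four. The identities $\sum f=\sum tf=0$ say that its coefficients of $t^4$ and $t^3$ vanish. A quadratic polynomial is not injective on $\mathbb F_5$, so $f(t)=ct$. Thus the five columns are those of the Fourier matrix $(e(ct/5))$.

## 4. Proof of Theorem B

### The finite group

Put
$$m(\xi)=\sum_{a\in O}e(\xi\cdot a)=2(\cos2\pi\xi_1+\cos2\pi\xi_2+\cos2\pi\xi_3).$$
Let $\sigma(x,y,z)=(z,x,y)$, and let $L\subset\mathbb Z^3$ consist of the six cyclic shifts of $p=(0,3,2)$ and $q=(0,1,6)$. Up to sign and cyclic shift, every difference of distinct elements of $L$ is one of
$$p-q,\quad p-\sigma p,\quad p-\sigma q,\quad q-\sigma p,\quad q-\sigma q .$$
Modulo 8, these are
$$(0,2,4),\quad(6,3,7),\quad(2,3,1),\quad(6,1,3),\quad(2,1,5).$$
For each of these vectors $\ell$, one of the three numbers $\cos(\pi\ell_j/4)$ is zero and the other two are opposite. Hence
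$$m\big((\lambda-\lambda')/8\big)=0\qquad\text{for all distinct }\lambda,\lambda'\in L.\tag{2}$$
So $O$ is spectral in $\mathbb Z_8^3$. It does not tile, because $6\nmid 8^3$.

### The lattice

The points of $O$ are distinct modulo 8, so the 36 sums $a+8b$ are distinct. Thus
$$\sum_{s\in S}e(\xi\cdot s)=m(\xi)\,m(8\xi).$$
We use the usual product spectrum (as in [5]),
$$\Gamma=\{\lambda/8+\mu/64:\lambda,\mu\in L\}.$$
Let $\xi=(\lambda-\lambda')/8+(\mu-\mu')/64$ with $(\lambda,\mu)\ne(\lambda',\mu')$. If $\mu\neq\mu'$, then $m(8\xi)=0$ by (2) and periodicity. If $\mu=\mu'$, then $m(\xi)=0$ by (2). So $S$ is spectral.

To exclude a tiling we use the Frobenius congruence, familiar from the dilation lemma of Tijdeman [12] and Szegedy [9]. Suppose that $S\oplus T=\mathbb Z^3$, and translate $T$ so that $0\in T$. Then $U=8O+T$ satisfies
$$O\oplus U=\mathbb Z^3,\qquad -8a\in U\ \text{ for all }a\in O.$$

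In characteristic 3, taking ninth powers is additive. So the ninefold convolution power $1_O^{*9}$ is congruent modulo 3 to $1_{9O}$, where $9O=\{9a:a\in O\}$. Since $1_O*1_U$ is the constant function 1,
$$1_{9O}*1_U\equiv 1_O^{*8}*(1_O*1_U)=6^8\equiv0\pmod 3 .$$
Evaluating at $e_1$, we find that the number of $a\in O$ with $e_1-9a\in U$ is divisible by 3.

But this number is exactly 1. The choice $a=e_1$ qualifies, because $-8e_1\in U$. Conversely, if $a$ qualifies, then
$$a+(e_1-9a)=e_1+(-8a)$$
are two decompositions of the same point in $O\oplus U$, so $a=e_1$. This contradiction shows that $S$ does not tile.

### Euclidean space

This last passage is standard (see [7, 13]). Identify $L^2(S+Q)$ with $\ell^2(S)\otimes L^2(Q)$. For $\gamma\in\Gamma$, $n\in\mathbb Z^3$, $s\in S$ and $x\in Q$,
$$e\big((\gamma+n)\cdot(s+x)\big)=e(\gamma\cdot s)\,e\big((\gamma+n)\cdot x\big).$$
The first factors form an orthogonal basis of $\ell^2(S)$. For each fixed $\gamma$, the second factors form an orthogonal basis of $L^2(Q)$. Hence $\Gamma+\mathbb Z^3$ is a spectrum of $S+Q$.

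Suppose that the translates $t+S+Q$, $t\in T$, tile $\mathbb R^3$. Choose $x$ so that the coset $x+\mathbb Z^3$ avoids the exceptional null set. Each cube $t+Q$ contains exactly one point $x+n_t$ of this coset, so $t+S+Q$ meets the coset in $x+n_t+S$. The sets $n_t+S$ therefore partition $\mathbb Z^3$, which we have shown to be impossible. ∎

Chen, Fan, Kolountzakis and Lai [2] ask for the least number of unit cubes for which Fuglede's conjecture fails. By Theorems A and B, the smallest spectral non-tile made of lattice cubes in $\mathbb R^3$ has between 6 and 36 cubes.

## References

1. T. Banica, *Invitation to Hadamard matrices*, arXiv:1910.06911.
2. T. Chen, S. Fan, M. N. Kolountzakis and C.-K. Lai, *Weak tiling by unions of non-overlapping unit cubes*, arXiv:2609.34852.
3. B. Fuglede, *Commuting self-adjoint partial differential operators and a group theoretic problem*, J. Funct. Anal. 16 (1974), 101–121.
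4. U. Haagerup, *Orthogonal maximal abelian ∗-subalgebras of the n×n matrices and cyclic n-roots*, in Operator Algebras and Quantum Field Theory (Rome, 1996), International Press, 1997, 296–322.
5. P. E. T. Jorgensen and S. Pedersen, *Dense analytic subspaces in fractal L²-spaces*, J. Anal. Math. 75 (1998), 185–228.
6. M. N. Kolountzakis and M. Matolcsi, *Complex Hadamard matrices and the spectral set conjecture*, Collect. Math., Vol. Extra (2006), 281–291; arXiv:math/0411512.
7. M. N. Kolountzakis and M. Matolcsi, *Tiles with no spectra*, Forum Math. 18 (2006), 519–528.
8. M. Matolcsi, *Fuglede's conjecture fails in dimension 4*, Proc. Amer. Math. Soc. 133 (2005), 3021–3026.
9. M. Szegedy, *Algorithms to tile the infinite grid with finite clusters*, Proc. 39th IEEE Symposium on Foundations of Computer Science (1998), 137–145.
10. F. Szöllősi, *Construction, classification and parametrization of complex Hadamard matrices*, PhD thesis, Central European University, 2011; arXiv:1110.5590.
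11. T. Tao, *Fuglede's conjecture is false in 5 and higher dimensions*, Math. Res. Lett. 11 (2004), 251–258.
12. R. Tijdeman, *Decomposition of the integers as a direct sum of two subsets*, in Number Theory (Paris, 1992–1993), London Math. Soc. Lecture Note Ser. 215, 1995, 261–276.
13. T. Zhang, *Both directions of Fuglede's conjecture fail in dimension two*, arXiv:2607.15632.
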